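\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\wid}{\mathrm{w}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Maslov gradings and incompressible tori]
{Maslov gradings and genus bounds for incompressible tori in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Floer homology, Maslov grading, splicing, incompressible torus}

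\begin{abstract}
An incompressible torus cuts a homology sphere $Y$ into the complements of two knots $K_i\subset Y_i$, of genera $g_1$ and $g_2$. Eftekhary proved that $\HF(Y)$ then has rank greater than one. We show that the graded group $\HF(Y)$ bounds both genera. Its largest and smallest Maslov gradings differ by at least $(2g_1-1)(2g_2-1)$, less a constant which depends only on the ranks of $\HF(Y_1)$ and $\HF(Y_2)$. The main term is optimal for all $Y_1$ and $Y_2$. For knots in $S^3$ we determine the least possible difference exactly, for every pair of genera.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and the main results}
Ozsv\'ath and Szab\'o conjectured that $S^3$ and the Poincar\'e sphere are the only irreducible homology spheres whose Heegaard Floer homology has rank one. Eftekhary \cite{Ef} proved that a homology sphere containing an incompressible torus is never a counterexample. Hedden and Levine \cite{HL} had treated splices of knots in $L$-space homology spheres. Hanselman, Rasmussen and Watson later raised the lower bound for the rank to $5$, which is attained \cite[Theorem 1.8]{HRW1}.

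These bounds say nothing about the genera of the pieces on the two sides of the torus. We show that the genera are controlled by the Maslov grading. Throughout, Floer homology has coefficients in $\Fbb=\Z/2\Z$, and homology spheres are integral. For a homology sphere $Y$, let $r(Y)$ be the rank of $\HF(Y)$ and define the \emph{width} of $Y$ by
$$\wid(Y)=\max\{k\mid \HF_k(Y)\neq0\}-\min\{k\mid \HF_k(Y)\neq0\}.$$
The Euler characteristic of $\HF(Y)$ is $1$, so Eftekhary's theorem is the statement that $\wid(Y)>0$ when $Y$ is toroidal.

A torus in $Y$ separates it into two homology solid tori. The \emph{genus} of such a piece is the least genus of an orientable surface in it bounded by its longitude. If the torus is incompressible, both genera are positive.

\begin{thm}\label{thm:main}
If an incompressible torus cuts the homology sphere $Y$ into pieces of genera $g_1$ and $g_2$, then
$$(2g_1-1)(2g_2-1)<\wid(Y)+r(Y)^2.$$
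\end{thm}

For an $L$-space the right-hand side is $1$, and we recover the main theorem of \cite{Ef}. In general, the relatively graded group $\HF(Y)$ gives an explicit bound for the genera on both sides of every incompressible torus in $Y$.

\subsection{The width of a splice}
Let $Y(K_1,K_2)$ be the splice of the complements of two knots $K_i\subset Y_i$ in homology spheres. Theorem~\ref{thm:main} follows from a sharper inequality.

\begin{thm}\label{thm:splice}
If $K_i\subset Y_i$ has genus $g_i\geq1$ for $i=1,2$, then
$$\wid\big(Y(K_1,K_2)\big)\geq(2g_1-1)(2g_2-1)+1-r(Y_1)\,r(Y_2).$$
\end{thm}

With one exception, the last term may be dropped as soon as one of the knots lies in an $L$-space.

\begin{thm}\label{thm:sharp}
Let $K_i\subset Y_i$ have genus $g_i\geq 1$, and let $Y_1$ be an $L$-space. If $g_2\geq2$, or if $Y_2$ is also an $L$-space, then
$$\wid\big(Y(K_1,K_2)\big)\geq(2g_1-1)(2g_2-1)+1.$$
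For all $g_1,g_2\geq1$, equality holds when $K_1\subset S^3$ is the torus knot $T(2,2g_1+1)$ and $K_2\subset S^3$ is the mirror of $T(2,2g_2+1)$.
\end{thm}

The exception is necessary, by Example~\ref{ex:square}. If the two torus knots are placed in balls inside arbitrary homology spheres $Y_1$ and $Y_2$, the K\"unneth formula shows that their splice has width
$$(2g_1-1)(2g_2-1)+1+\wid(Y_1)+\wid(Y_2).$$
Thus, for each pair $Y_1,Y_2$, Theorem~\ref{thm:splice} is optimal up to an additive constant which is independent of the genera. We have not been able to decide whether the dependence on $Y_1$ and $Y_2$ can be removed altogether.

\begin{question}
Is $\wid(Y(K_1,K_2))\geq(2g_1-1)(2g_2-1)$ for all non-trivial knots in homology spheres?
\end{question}

We use the description of bordered Floer homology \cite{LOT} by immersed curves, and its graded pairing theorem, both due to Hanselman, Rasmussen and Watson \cite{HRW1,HRW2}. Pulling the curves tight and looking for intersections near the punctures is their technique. The idea of pairing generators in extremal Alexander gradings goes back to \cite{HL}. Other work on splices concerns rank inequalities \cite{BE} and correction terms \cite{KLT}.

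The two knot complements give curves in a horizontal and a vertical strip of the plane. These strips meet in a rectangle with sides $2g_1-1$ and $2g_2-1$. The grading of an intersection point $(x,y)$ contains the term $2xy$, which changes by $(2g_1-1)(2g_2-1)$ between adjacent vertices of the rectangle. The difficulty is that the curves need not intersect near these vertices. In Section~\ref{sec:corners} we move along both curves until an intersection is forced, and bound the grading lost on the way.

\section{Graded immersed curves for knot complements}\label{sec:curves}
\subsection{The pairing theorem}
Fix knots $K_i\subset Y_i$ of genus $g_i\geq1$, and set $Y=Y(K_1,K_2)$ and $r_i=r(Y_i)$. Identify the universal cover of the splicing torus with $\R^2$, so that the two longitudes are $\lambda_1=(1,0)$ and $\lambda_2=(0,1)$ and the base point lifts to $(\Z+\half)^2$. The points of this set are called \emph{pegs}. Let $X$ be their complement, and let $\widetilde X$ be the universal cover of $X$.

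The complement of $K_i$ determines a collection $\gamma_i$ of oriented immersed curves in $X$, carrying local systems. It is invariant under translation by $\lambda_i$, and compact modulo this translation. We use the following facts, numbered as in the arXiv versions of the references.

\begin{enumerate}
\item[(F1)] The components of $\gamma_i$ lift to embedded lines in $\widetilde X$, and none of them is homotopic into a small neighbourhood of a peg. After centring at the origin, the underlying unoriented curves of $\gamma_i$ are invariant up to homotopy under $p\mapsto-p$. See \cite[Theorems 1.1 and 1.7]{HRW1} and \cite[Theorem 7 and Proposition 10]{HRW2}.

\item[(F2)] Every representative of $\gamma_1$ meets the vertical segments joining a peg of height $g_1-\half$ to the peg above it. Indeed, the pairing with such a segment is $\HFK(K_1,g_1)$ \cite[Proposition 12]{HRW2}, which is non-zero \cite{Ni,Ju}. The same holds for $\gamma_2$ with the coordinates exchanged.

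\item[(F3)] $\HF(Y)$ is the intersection Floer homology of $\gamma_1$ and $\gamma_2$ in $X$, and the $\Z/2\Z$-grading is given by the signs of the intersections \cite[Theorem 1.2 and Section 6]{HRW1}. In the same way, $\HF(Y_1)$ is obtained by pairing $\gamma_1$ with the line $x=0$, and $\HF(Y_2)$ by pairing $\gamma_2$ with the line $y=0$.

\item[(F4)] The relative Maslov grading is computed as follows \cite[Theorem 5 and Section 2]{HRW2}; see also \cite[Section 2]{Ha}. Each $\gamma_i$ is made connected by a translation invariant family of weighted arcs, the \emph{grading arrows}, which are attached tangentially. Let $p$ and $q$ be orthogonal intersection points. Choose paths $P_i$ from $p$ to $q$ in $\gamma_i$, possibly using arrows, and let $P$ be the loop $P_1-P_2$. Then
$$\gr(q)-\gr(p)=2\,\mathrm{wind}(P)-\tfrac1\pi\,\mathrm{rot}(P)+2\,\mathrm{wt}(P).$$
Here $\mathrm{wind}(P)$ is the sum of the winding numbers around the pegs, $\mathrm{rot}(P)$ is the counterclockwise rotation along the smooth parts of $P$, and $\mathrm{wt}(P)$ is the signed sum of the weights of the arrows traversed.
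\end{enumerate}

\subsection{Grading functions}
Choose a doubly periodic $1$-form $\psi$ on $X$ such that $d\psi=-dx\wedge dy$, and such that $\psi-d\ph/2\pi$ extends smoothly over each peg, where $\ph$ is the polar angle at that peg. Such a form exists because a fundamental domain has area one. By averaging, we may assume that $\psi$ is preserved by the rotations, and negated by the reflections, which preserve the set of pegs. Let $\theta$ denote the angle of the tangent line to a curve.

\begin{lem}\label{lem:S}
There are real functions $S_i$ on the parametrized curves $\gamma_i$ with
\begin{equation}\label{eq:dS}
dS_1=2y\,dx-2\psi+\frac{d\theta}{\pi},\qquad
dS_2=2x\,dy+2\psi-\frac{d\theta}{\pi},
\end{equation}
such that the Maslov grading of an orthogonal intersection point $p=(x,y)$ is
\begin{equation}\label{eq:Gamma}
\Gamma(p)=2xy-S_1(p)-S_2(p).
\end{equation}
Moreover, $S_i(p+\lambda_i)-S_i(p)$ is a constant $\kappa_i$, the same on all components.
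\end{lem}
\begin{proof}
Define $S_1$ and $S_2$ by integrating \eqref{eq:dS} along paths. Subtract twice the signed weight of each arrow traversed in the case of $S_1$, and add it in the case of $S_2$. The form $y\,dx-\psi$ is closed and has period $-1$ around each peg. With the notation of (F4), it follows that
$$\Gamma(q)-\Gamma(p)=-2\oint_P(y\,dx-\psi)-\tfrac1\pi\mathrm{rot}(P)+2\,\mathrm{wt}(P)=\gr(q)-\gr(p).$$
Taking $p=q$ with one path constant shows that the $S_i$ are well defined. We choose the constants of integration so that $\Gamma=\gr$. Finally, $dS_i$ and the weights are invariant under translation by $\lambda_i$, and $\gamma_i$ with its arrows is connected. This gives the last claim.
\end{proof}

The forms in \eqref{eq:dS} are closed on the projectivized tangent bundle of $X$. The functions $S_i$ are therefore carried along by regular homotopies.

\subsection{Polygonal representatives}
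A \emph{polygon} is a curve made of straight segments, each joining two pegs and containing no other peg, together with a prescribed way of going around the peg at each vertex. At a vertex $c$, located at $(x(c),y(c))$, the curve sweeps out an interval of polar angles
$$I(c)=[\ph_-,\ph_+]\subset\R,$$
which is defined up to translation by $2\pi\Z$. The two segments at $c$ point away from the peg in the directions $\ph_-$ and $\ph_+$. We call them the \emph{lower ray} and the \emph{upper ray} of $c$. Given a direction of travel, set $\eps(c)=1$ if we arrive along the lower ray and leave along the upper ray, and $\eps(c)=-1$ otherwise.

To realize a polygon as an immersed curve in $X$, stop the segments at distance $\rho$ from the pegs and join them by circular arcs, rounding the right angles. We use a smaller radius for $\gamma_2$ than for $\gamma_1$. Gradings do not depend on the radii, and all values of $S_i$ below are limits as the radii tend to zero.

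\begin{lem}\label{lem:step}
The function $S_i$ has a constant value $\mu(c)$ on the arc at a vertex $c$. At the start of the upper and lower rays of $c$, the function $S_1$ equals $\mu(c)-\half$ and $\mu(c)+\half$ respectively, while $S_2$ equals $\mu(c)+\half$ and $\mu(c)-\half$. If $d$ is the vertex following $c$, then
\begin{equation}\label{eq:step}
\mu(d)-\mu(c)=
\begin{cases}
\big(x(d)-x(c)\big)\big(y(d)+y(c)\big)-\half\big(\eps(c)+\eps(d)\big)&\text{on }\gamma_1,\\[3pt]
\big(y(d)-y(c)\big)\big(x(d)+x(c)\big)+\half\big(\eps(c)+\eps(d)\big)&\text{on }\gamma_2.
\end{cases}
\end{equation}
\end{lem}
\begin{proof}
On a small circle around a peg, $d\theta/\pi$ cancels the singular part of $2\psi$, and the remaining terms of \eqref{eq:dS} contribute nothing in the limit. On passing from the arc to the upper ray $\theta$ changes by $-\pi/2$, and on passing to the lower ray it changes by $\pi/2$. The half-turn about the midpoint of a segment preserves $\psi$ and reverses the segment, so $\psi$ integrates to zero along it. Integrating $2y\,dx$ or $2x\,dy$ now gives \eqref{eq:step}.
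\end{proof}

We next pull the curves tight, as in \cite[Section 7]{HRW1}. The metric completion of $\widetilde X$ is a simply connected square complex in which the link of every vertex is a line, so it is a CAT(0) space. By (F1), each component of $\gamma_i$ is homotopic to a curve which lifts to geodesics in this space. Such a curve is a straight line missing the pegs, or a polygon for which every $I(c)$ has length at least $\pi$.

Call a vertex \emph{flat} if this length equals $\pi$, and a \emph{corner} if it is larger. An \emph{edge} is the straight piece between two consecutive corners. An edge with displacement $(a,b)$ has $\gcd(a,b)-1$ flat vertices in its interior. A component with a corner has a unique tight representative, so the symmetry in (F1) acts on the corners by $c\mapsto-c$, with $I(-c)=I(c)+\pi$.

\begin{lem}\label{lem:height}
Every component of $\gamma_1$ without corners is homotopic to the $x$-axis. There are corners on $\gamma_1$, and their maximal height is $H_1/2$ for an odd integer $H_1\geq2g_1-1$. Likewise, the maximal $x$-coordinate of a corner of $\gamma_2$ is $H_2/2$ for an odd integer $H_2\geq2g_2-1$.
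\end{lem}
\begin{proof}
A component of $\gamma_1$ without corners is a horizontal line, which we may slide onto a row of pegs at some height $y$. Let $\bar\eps$ be the average sign of its vertices as we travel to the right. By \eqref{eq:step}, $\kappa_1=2y-\bar\eps$. The image of this component under $p\mapsto-p$ gives $\kappa_1=-2y+\bar\eps$. Hence $2y=\bar\eps$. This forces $y=\pm\half$, with all pegs passed on the side facing the $x$-axis.

By (F2), some component with corners therefore reaches height $g_1-\half$. Its maximal height is attained at a corner. The argument for $\gamma_2$ is the same.
\end{proof}

The corners which attain these maxima are the \emph{top corners} of $\gamma_1$ and the \emph{right corners} of $\gamma_2$. The \emph{span} of an edge with displacement $(a,b)$ is $|a|$ if the edge belongs to $\gamma_1$, and $|b|$ if it belongs to $\gamma_2$.

\begin{lem}\label{lem:span}
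Count the edges of $\gamma_i$ modulo translation by $\lambda_i$. Their total span is at most $r_i$. Distinct consecutive edges of one component, all moving in the same $x$-direction (for $i=1$) or $y$-direction (for $i=2$), have total span at most $(r_i+1)/2$.
\end{lem}
\begin{proof}
The tight curve $\gamma_1$ forms no bigons with the line $x=0$. By (F3), the number of intersection points, counted with the dimensions of the local systems, is $r_1$. The signed count is $\pm1$, so at most $(r_1+1)/2$ of them have the same sign. The translates of an edge of span $a$ contribute $a$ intersection points, whose sign is determined by the direction of the edge. The case $i=2$ is the same.
\end{proof}

\section{The combinatorics of corners}\label{sec:corners}
\subsection{Linked corners}
Let $J\subset\R$ be the smallest interval containing all gradings in which $\HF(Y)$ is non-zero. Its length is $\wid(Y)$.

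In this section and in Subsection~\ref{subsec:Lspace} we retain only the components with corners, and only one copy of each underlying curve. We choose their realizations to be symmetric under $p\mapsto -p$, and \emph{replace $S_i(p)$ by $\half\big(S_i(p)+S_i(-p)\big)$}. The forms in \eqref{eq:dS} are invariant under this symmetry, so \eqref{eq:dS} and Lemma~\ref{lem:step} remain valid. We now also have
$$\mu(-c)=\mu(c)\qquad\text{and}\qquad\mu(c+\lambda_i)=\mu(c).$$
We continue to define $\Gamma$ by \eqref{eq:Gamma}.

\begin{lem}\label{lem:single}
Suppose that a lift of a component of $\gamma_1$ and a lift of a component of $\gamma_2$ meet in exactly one point of $\widetilde X$, and that they are orthogonal there. If $p\in X$ is the image of this point, then $\Gamma(p)\in J$.
\end{lem}
\begin{proof}
Bigons lift to $\widetilde X$. The Floer complex is therefore a direct sum indexed by the $\pi_1(X)$-orbits of pairs of lifts, and the graded homology of each summand is invariant under regular homotopy. The summand of our pair is the tensor product of the two local systems, placed in grading $\gr(p)$. Hence $\gr(p)\in J$. By symmetry $\gr(-p)\in J$, and $\Gamma(p)$ is the average of these two numbers.
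\end{proof}

Two symmetries of this set-up will halve the work. Both use the fact that reflections negate $\psi$ and $d\theta$.
\begin{itemize}
\item Reflection in the diagonal $x=y$ exchanges the roles of $(\gamma_1,S_1)$ and $(\gamma_2,S_2)$, and exchanges upper and lower rays. It preserves $\Gamma$ and $J$.
\item Reflection in the $y$-axis, together with a change of sign of $S_1$ and $S_2$, preserves \eqref{eq:dS}. It replaces $\Gamma$ by $-\Gamma$ and $J$ by $-J$.
\end{itemize}

Let $c$ be a vertex of $\gamma_1$ and $c'$ a vertex of $\gamma_2$. After translating $c$ horizontally and $c'$ vertically, both lie at the peg $(x(c'),y(c))$. Set
$$m(c,c')=2\,x(c')\,y(c)-\mu(c)-\mu(c').$$
Write $c\prec c'$ if the intervals $I(c)=[\ph_-,\ph_+]$ and $I(c')=[\ph'_-,\ph'_+]$ can be chosen so that
$$\ph_-<\ph'_-<\ph_+<\ph'_+.$$
The relation $c'\prec c$ is defined in the same way. Both relations may hold at once.

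\begin{lem}\label{lem:link}
If $c\prec c'$, then $m(c,c')+\half\in J$. If $c'\prec c$, then $m(c,c')-\half\in J$.
\end{lem}
\begin{proof}
The chosen intervals determine two geodesic lifts through the same vertex of the completion of $\widetilde X$. They have no common direction there, and the intersection of two geodesics is convex, so they meet nowhere else. The arc of $c'$ has the smaller radius, and exactly one ray of $c'$ crosses the arc of $c$. It is the lower ray if $c\prec c'$, and the upper ray if $c'\prec c$. Now apply Lemmas~\ref{lem:step} and~\ref{lem:single}.
\end{proof}

\subsection{Blocked pairs}
\begin{defn}
A pair of corners $c$ of $\gamma_1$ and $c'$ of $\gamma_2$ is \emph{blocked} if $y(c)>0$, $x(c')>0$, and the upper ray of $c$ and the lower ray of $c'$ have directions $\ph$ and $\ph'$ with
$$\pi<\ph\leq\ph'<\tfrac{3\pi}{2}.$$
The edges along these two rays are the \emph{leading edges} of the pair. We write their displacements as $(-a,-b)$ and $(-a',-b')$. Thus $a,b,a',b'$ are positive integers, $ab'\geq a'b$, and the two spans are $a$ and $b'$.
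\end{defn}

\begin{lem}\label{lem:start}
Let $c$ minimize $\mu$ among the top corners of $\gamma_1$, and let $c'$ minimize $\mu$ among the right corners of $\gamma_2$. Then $c\prec c'$, or the pair $(c,c')$ is blocked.
\end{lem}
\begin{proof}
Both rays of $c$ point into the closed lower half-plane, and $I(c)$ is longer than $\pi$. We may therefore write $I(c)=[\ph_-,\ph]$ with $\ph_-\leq0$ and $\pi\leq\ph\leq2\pi$. Similarly, $I(c')=[\ph',\ph'_+]$ with $\frac\pi2\leq\ph'\leq\frac{3\pi}2$ and $\ph'_+\geq\frac{5\pi}2$. If $\ph'<\ph$, then $c\prec c'$. Otherwise $\pi\leq\ph\leq\ph'\leq\frac{3\pi}2$.

Suppose that $\ph=\pi$. The upper ray of $c$ then leads along a horizontal edge of some length $a$ to a top corner $d$. Summing \eqref{eq:step} along this edge gives
$$\mu(d)-\mu(c)\leq-aH_1+(a-1)<0,$$
contrary to the choice of $c$. Hence $\ph>\pi$. Reflection in the diagonal gives $\ph'<\frac{3\pi}{2}$.
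\end{proof}

\begin{lem}\label{lem:descent}
Let $(c,c')$ be blocked, and set $M=m(c,c')-(2ab'-1)$. Then one of the following holds.
\begin{enumerate}
\item $\max J\geq M+\half$.
\item Replacing one of $c$ and $c'$ by the corner at the other end of its leading edge gives a blocked pair on which $m$ is at least $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $y=y(c)$ and $x=x(c')$, and set
$$f=a(2y-b)-2bx,\qquad f'=b'(2x-a')-2a'y.$$
Expanding both sides shows that
$$b'(f+ab')+b(f'+ab')=(ab'-a'b)(2y+b')\geq0.$$
So one of $f$ and $f'$ is at least $-ab'$. Reflection in the diagonal exchanges $f$ and $f'$ and preserves the statement of the lemma. We may thus assume that $f\geq-ab'$.

Travel from $c$ along its leading edge to the next corner $d$. Then $\eps(c)=1$, and we pass at most $a-1$ flat vertices. By \eqref{eq:step},
\begin{equation}\label{eq:loss}
m(d,c')\geq m(c,c')+f-(a-1)+\frac{1+\eps(d)}2\geq M+\frac{1+\eps(d)}2 .
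\end{equation}
Let $L>\pi$ and $L'>\pi$ be the lengths of $I(d)$ and $I(c')$, so that $I(c')=[\ph',\ph'+L']$.

Suppose first that $\eps(d)=-1$. Then $I(d)=[\ph+\pi-L,\ph+\pi]$, and
$$\ph+\pi-L<\ph\leq\ph'<\ph+\pi<\ph'+L'.$$
Hence $d\prec c'$, and (1) follows from \eqref{eq:loss} and Lemma~\ref{lem:link}.

Suppose now that $\eps(d)=1$. Then $m(d,c')\geq M+1$, and $I(d)=[\ph-\pi,\chi]$ with $\chi=\ph-\pi+L>\ph$. There are four cases.
\begin{itemize}
\item If $\chi\geq\ph'+L'$, then $\ph'<\ph+\pi<\ph'+L'<\chi+2\pi$, so $c'\prec d$.
\item If $\ph'<\chi<\ph'+L'$, then $d\prec c'$.
\item If $\chi\leq\ph'$ and $y(d)<0$, then
$$\ph-\pi<\ph'-\pi<\chi<\ph'-\pi+L',$$
so $d\prec-c'$. Moreover, $m(d,-c')=m(d,c')-4x\,y(d)>m(d,c')$.
\item If $\chi\leq\ph'$ and $y(d)>0$, then $(d,c')$ is blocked.
\end{itemize}
In the first three cases Lemma~\ref{lem:link} gives (1). The last case is (2).
\end{proof}

\subsection{The width inequality}
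\begin{proof}[Proof of Theorem~\ref{thm:splice}]
Fix a top corner $c_0$ of $\gamma_1$ and a right corner $c_0'$ of $\gamma_2$, and let $\nu=\mu(c_0)+\mu(c_0')$. The pair $(c,c')$ of Lemma~\ref{lem:start} satisfies $m(c,c')\geq\half H_1H_2-\nu$. If $c\prec c'$, set $E_+=0$.

Otherwise, apply Lemma~\ref{lem:descent} repeatedly. Each time alternative (2) occurs, one of the positive half-integers $y(c)$ and $x(c')$ decreases. So alternative (1) eventually occurs. The leading edges met on $\gamma_1$ are consecutive, and they all move down and to the left. In particular, they are distinct modulo translation. Let $A_+$ be their total span, and define $B_+$ in the same way for $\gamma_2$. No two of the blocked pairs have the same two leading edges, so the sum of the losses $2ab'-1$ is at most $E_+=2A_+B_+-1$. In either case,
\begin{equation}\label{eq:top}
\max J\geq\half H_1H_2-\nu+\half-E_+.
\end{equation}

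Apply the same argument after reflecting in the $y$-axis. Since $\mu(-c_0')=\mu(c_0')$, this gives
\begin{equation}\label{eq:bottom}
-\min J\geq\half H_1H_2+\nu+\half-E_-,
\end{equation}
where $E_-$ is either $0$ or $2A_-B_--1$. Here $A_-$ and $B_-$ are the total spans of the new leading edges. Adding the two inequalities, we obtain
\begin{equation}\label{eq:sum}
\wid(Y)\geq H_1H_2+1-E_+-E_-.
\end{equation}

By Lemma~\ref{lem:height}, it remains to show that $E_++E_-\leq r_1r_2$. Put $n_i=(r_i+1)/2$. Lemma~\ref{lem:span} gives $A_\pm\leq n_1$ and $B_\pm\leq n_2$. If one of $E_\pm$ is zero, the other is at most
$$2n_1n_2-1=r_1r_2-2(n_1-1)(n_2-1)\leq r_1r_2.$$
Suppose that both are non-zero. The edges counted by $A_+$ and $B_+$ have positive slope, and those counted by $A_-$ and $B_-$ have negative slope. Hence $A_++A_-\leq2n_1-1$ and $B_++B_-\leq2n_2-1$, again by Lemma~\ref{lem:span}. It follows that
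\[E_++E_-\leq2\big(n_1n_2+(n_1-1)(n_2-1)\big)-2=r_1r_2-1.\qedhere\]
\end{proof}

\section{Splicing with a knot in an $L$-space}
\subsection{Removing the error term}\label{subsec:Lspace}
When $r_1=1$ the curve $\gamma_1$ is almost vertical, and a blocked pair can be bypassed at no cost.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:sharp}]
Suppose that the pair $(c,c')$ of Lemma~\ref{lem:start} is blocked, and write $m=m(c,c')$. We show that $\max J\geq m+\half$. Then \eqref{eq:top} holds with $E_+=0$. By reflection, \eqref{eq:bottom} holds with $E_-=0$, and \eqref{eq:sum} gives the inequality.

By Lemma~\ref{lem:span}, the leading edge of $c$ has span $1$, and up to translation it is the only edge of $\gamma_1$ which is not vertical. The symmetry $p\mapsto-p$ therefore takes it to one of its translates, exchanging its ends. So its displacement is $(-1,-H_1)$, and it lies along the upper ray of the corner at each of its ends. The lower ray of $c$ belongs to a different edge, and hence points vertically down.

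Let $s=b'/a'$ be the slope of the leading edge of $c'$, and let $j=\lfloor s\rfloor$. Then $j\geq H_1$. If $s$ is an integer, let $d$ be the vertex which follows $c'$ when we travel along its lower ray. It is displaced from $c'$ by $(-1,-j)$, and it may be flat.

\smallskip
\noindent\emph{Case 1: $s=H_1$ and $\eps(d)=1$.} Place $c$ and $c'$ at the same peg, and choose lifts which share the segment from $c'$ to $d$. At both ends, this segment is an upper ray for $\gamma_1$ and a lower ray for $\gamma_2$. The two geodesics therefore meet exactly in this segment, and they change sides along it. By Lemma~\ref{lem:step}, the function $2xy-S_1-S_2$ equals $m+1$ at the start of the segment, and by \eqref{eq:dS} it is constant along the segment. Perturb the lifts so that they cross once, orthogonally, at the midpoint. This changes the value there by $\pm\half$, so Lemma~\ref{lem:single} gives $\max J\geq m+\half$.

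\smallskip
If $H_2=1$, then $g_2=1$, and $r_2=1$ by hypothesis. The reasoning used above for $\gamma_1$ then shows that $(a',b')=(1,1)$ and $\eps(d)=1$. As $H_1\leq s=1$, we are in Case 1. So assume from now on that $H_2\geq3$. Then
$$D=j(H_2-1)-H_1\geq0.$$

\smallskip
\noindent\emph{Case 2: $s$ is an integer, and we are not in Case 1.} By \eqref{eq:step},
$$m(c,d)=m+D+\frac{1-\eps(d)}{2}.$$
The ray from $d$ back to $c'$ has direction $\beta=\ph'-\pi\in(0,\frac\pi2)$. Let $L\geq\pi$ be the length of $I(d)$.

If $\eps(d)=1$, then $s>H_1$, so $\ph'>\ph$. We have $I(d)=[\beta,\beta+L]$ and $I(c)=[\ph_-,\ph]$, where $\ph_-\leq0<\beta<\ph<\beta+L$. Thus $c\prec d$.

If $\eps(d)=-1$, then $I(d)=[\beta-L,\beta]$ with $\beta-L<-\frac\pi2$. Choosing $I(c)$ to have lower end $-\frac\pi2$ shows that $d\prec c$.

In both situations, Lemma~\ref{lem:link} gives $m+D+\half\in J$.

\smallskip
\noindent\emph{Case 3: $s$ is not an integer.} Translate so that $c$ is displaced from $c'$ by $(-1,-j)$. The leading edge of $c'$ then crosses the lower ray of $c$ transversally, strictly between $c$ and the peg below it. The corresponding geodesic lifts meet only at this point.

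To compute its grading, deform the path in $\gamma_2$ from $c'$ to the crossing, inside the strip between the two columns of pegs. The new path runs straight to the peg of $c$, and then clockwise along a small arc until it meets the lower ray of $c$ orthogonally. This arc has the role of a vertex $d$ with $\eps(d)=-1$, for which $m(c,d)=m+D+1$ as in Case 2. On the lower ray of $c$ we have $S_1=\mu(c)+\half$. Hence $\Gamma=m+D+\half$ at the crossing, and this number lies in $J$ by Lemma~\ref{lem:single}.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of the equality in Theorem~\ref{thm:sharp}]
Put $h_i=2g_i-1$. It suffices to find representatives of the two curves for which all intersection points have gradings in an interval of length $h_1h_2+1$.

The knot Floer complex of $T(2,2g_1+1)$ is a staircase whose steps all have length one. Its curve is connected, with a one-dimensional local system \cite[Section 4]{HRW2}. One period of the curve is represented by the following polygon, which need not be tight.
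\begin{itemize}
\item Descend from $(\half,\frac{h_1}2)$ to $(\half,\half)$, with sign $+1$ at every vertex.
\item Cross diagonally to $(-\half,-\half)$.
\item Descend to $(-\half,-\frac{h_1}2)$, with sign $-1$ at every vertex.
\item Climb to $(-\half,\frac{h_1}2)$, with alternating signs.
\end{itemize}
Only relative gradings matter, so we normalize $\mu=0$ at the first vertex. By \eqref{eq:step}, $\mu=0$ on the climbing strand and $\mu=-u$ on the descending strands, where $u=\frac{h_1}2-|y|$.

The curve $\gamma_2$ is obtained from the analogous polygon for $T(2,2g_2+1)$ by a reflection in the $x$-axis, which accounts for the mirror, followed by the reflection in the diagonal. On $\gamma_2$ the function $\mu$ therefore takes the values $0$ and $v=\frac{h_2}2-|x|$.

No segment of $\gamma_1$ is parallel to a segment of $\gamma_2$. Near a peg, every intersection point is a crossing of a ray of $\gamma_2$ with an arc of $\gamma_1$, so it has grading $m(c,c')\pm\half$. At the peg $(x,y)$ we have
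$$-\half h_1h_2\leq-h_1|x|-v\leq m(c,c')\leq h_2|y|+u\leq\half h_1h_2.$$

The only other intersection point is the origin, where the two diagonal segments cross orthogonally. The form $\psi$ vanishes along both diagonals, because the reflections in them negate it. At the origin we thus have $S_1=-\frac{h_1}2-\frac14$ and $S_2=\frac{h_2}2+\frac14$, and the grading is $\half(h_1-h_2)$. All gradings therefore have absolute value at most $\half(h_1h_2+1)$.
\end{proof}

\begin{example}\label{ex:square}
Let $Y$ be $+1$-surgery on the square knot. It is the union of the complements of the two trefoil summands. As a splice, it has $g_1=g_2=1$, and $Y_1$ and $Y_2$ are the $+1$-surgeries on the right-handed and left-handed trefoils. In particular, $Y_1$ is the Poincar\'e sphere, an $L$-space.

The knot Floer complex of the square knot is the sum of a single generator and two unit squares, centred in Alexander gradings $\pm1$. The surgery formula of \cite{OS} gives $\HF(Y)=\Fbb^3_{(0)}\oplus\Fbb^2_{(1)}$. So $\wid(Y)=1$, and the inequality of Theorem~\ref{thm:sharp} can fail in the case which that theorem excludes.
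\end{example}

\section{Incompressible tori in homology spheres}
\subsection{The main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Y=M_1\cup_TM_2$, where $T$ is the torus. By the Mayer--Vietoris sequence, the $M_i$ are homology solid tori whose longitudes form a basis of $H_1(T;\Z)$. Fill each $M_i$ along the longitude of the other piece. The result is a homology sphere $Y_i$, in which the core of the filling is a knot $K_i$ of genus $g_i\geq1$. Moreover, $Y=Y(K_1,K_2)$.

Replacing one side of the torus by a solid torus in this way does not increase the rank of $\HF$ \cite[Theorem 1.12]{HRW1}. Hence $r(Y_i)\leq r(Y)$, and Theorem~\ref{thm:splice} gives
\[(2g_1-1)(2g_2-1)\leq\wid(Y)+r(Y_1)\,r(Y_2)-1<\wid(Y)+r(Y)^2.\qedhere\]
\end{proof}

\subsection{Applications}
The first application is immediate from Theorem~\ref{thm:sharp}.

\begin{cor}
Let $Y$ be a splice of two non-trivial knots in $L$-space homology spheres. Then $\HF(Y)$ is not supported in two consecutive gradings. If it is supported in four consecutive gradings, both knots have genus one.
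\end{cor}

For a fixed pattern $P$ of winding number zero, the genus of the satellite knot $P(C)$ is bounded independently of the companion $C$. The Floer homology of a surgery on $P(C)$ nevertheless bounds the genus of $C$. Let $U$ denote the unknot.

\begin{cor}
Let $P$ be a pattern of winding number zero and $C\subset S^3$ a non-trivial knot. If the companion torus is incompressible in $Y=S^3_{1/n}(P(C))$, then
$$2g(C)\leq\wid(Y)+r\big(S^3_{1/n}(P(U))\big).$$
\end{cor}
\begin{proof}
The winding number is zero, so the longitude of the surgered solid torus is the meridian of $C$. Thus $Y$ is the splice of $C\subset S^3$ with a knot in $S^3_{1/n}(P(U))$. This knot has positive genus because the torus is incompressible. Now apply Theorem~\ref{thm:splice}.
\end{proof}

\end{document}
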